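# Hörmander-type spectral multipliers at the critical smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a non-negative self-adjoint operator with Davies–Gaffney or generalized Gaussian estimates on a doubling space of dimension $D$. The known multiplier theorems in this setting need strictly more than $s_p=D(1/p-1/2)$ derivatives. We prove that exactly $s_p$ derivatives suffice. A scale-invariant $B^{s_p}_{\infty,p}$ condition gives boundedness on $H^p_L$ and $L^p$, and a $B^{s_p}_{\infty,p'}$ condition gives weak type $(p,p)$. Neither of the indices $p$, $p'$ can be increased. We obtain the corresponding endpoint theorems under Plancherel and Stein–Tomas conditions. We also show that the $L^2$-Sobolev order $(D+1)/2$ is optimal under Gaussian bounds.

## 1. Introduction

### Setting

Let $(X,d,\mu)$ be a metric measure space in which balls have finite positive measure and
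$$\mu(B(x,\lambda t))\le C\lambda^D\mu(B(x,t))\qquad(\lambda\ge1),$$
where $D>0$. Let $L\ge0$ be self-adjoint on $L^2(X)$, and fix $m\ge2$. For $1\le p_0\le2$, the generalized Gaussian estimate $\mathrm{GGE}(p_0)$ is
$$\|1_{B(x,t)}e^{-t^mL}1_{B(y,t)}\|_{p_0\to p_0'}\le C\mu(B(x,t))^{\frac1{p_0'}-\frac1{p_0}}\exp\big(-b\,(d(x,y)/t)^{\frac m{m-1}}\big).$$
The case $p_0=2$ is the Davies–Gaffney estimate (DG). It follows from each of the other cases, and we always assume it.

Put $\psi(\lambda)=\lambda e^{-\lambda}$ and
$$Sf(x)=\Big(\int_0^\infty\frac1{\mu(B(x,t))}\int_{B(x,t)}|\psi(t^mL)f|^2\,d\mu\,\frac{dt}t\Big)^{1/2}.$$
The Hardy space $H^p_L$ is the completion of $\{f\in\overline{\operatorname{ran}L}:Sf\in L^p\}$ under $\|Sf\|_p$.

The Besov quasi-norm on $\mathbb R$ is $\|G\|_{B^s_{q,r}}=\|(2^{js}\|G_j\|_q)_{j\ge0}\|_{\ell^r}$, where $G=\sum_{j\ge0}G_j$ is the usual Littlewood–Paley decomposition. Fix $0\ne\omega\in C_c^\infty(0,\infty)$ and set
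$$\|F\|_{s,q,r}=\sup_{t>0}\|\omega F(t\,\cdot)\|_{B^s_{q,r}},\qquad s_p=D\Big(\frac1p-\frac12\Big)\quad(0<p<2).$$
Multipliers $F$ are bounded on $[0,\infty)$ and continuous on $(0,\infty)$. We write $H^a_q$ for Bessel potential spaces and $L^{p,r}$ for Lorentz spaces.

Two additional conditions appear in the literature. In both, $H$ is any bounded Borel function supported in $[0,1]$, $x\in X$, and $R\ge t>0$. The Plancherel condition of [KU], with $2\le q_0<\infty$, is
$$\|H(tL^{1/m})1_{B(x,t)}\|_{2\to2}\le C\|H\|_{q_0}.\tag{P}$$
The Stein–Tomas condition of [COSY, SYY], with $1\le\rho<2$ and $1\le q\le\infty$, is
$$\|H(tL^{1/m})1_{B(x,R)}\|_{\rho\to2}\le C\Big(\frac{(R/t)^D}{\mu(B(x,R))}\Big)^{\frac1\rho-\frac12}\|H\|_q.\tag{ST}$$

### Previous results

Building on [DOS, Bl, DY], Kunstmann and Uhl [KU, Theorems 5.3 and 5.4] proved the following. The operator $F(L)$ is bounded on $H^p_L$, $1\le p<2$, under (DG), and on $L^p$, $p_0<p<2$, under $\mathrm{GGE}(p_0)$, if the functions $\omega F(t\,\cdot)$ are bounded in one of these spaces:

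* **(a)** $H^a_q$, with $a>(D+1)(\frac1p-\frac12)$ and $\frac1q<\frac1p-\frac12$;
* **(b)** $C^a$, with $a>s_p$;
* **(c)** $H^a_q$, with $a>\max\{D,\frac2{q_0}\}(\frac1p-\frac12)$ and $\frac1q<\frac2{q_0}(\frac1p-\frac12)$, provided (P) holds.

Theorems with $H^a_q$ conditions under (ST) are due to Chen, Ouhabaz, Sikora and Yan [COSY] for $m=2$, and to Sikora, Yan and Yao [SYY] for general $m$. For Hardy and Triebel–Lizorkin spaces see [Ch, BD]. All these theorems require $a>s_p$.

In this abstract setting, the endpoint results I know of concern particular multipliers. Examples are weak-type bounds for Bochner–Riesz means when $m=2$ [COSY], and the sharp estimates for Schrödinger groups of Chen, Duong, Li and Yan [CDLY1, CDLY2].

Endpoint theorems for whole Besov classes are known where Fourier analysis is available; see Baernstein–Sawyer [BS] and Seeger [Se]. For $1<p<2(D+1)/(D+3)$ and $p\le r\le\infty$, the condition $\|F\|_{s_p,2,r}<\infty$ gives $L^p\to L^{p,r}$ bounds for the Laplacian on $\mathbb R^D$ (Lee, Rogers and Seeger [LRS]) and on compact manifolds (Kim [Ki]).

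### New results

**Theorem 1.** *Let $0<p<2$.*

1. *Under (DG), for all $f\in L^2$,*
$$\|S(F(L)f)\|_p\le C\|F\|_{s_p,\infty,p}\|Sf\|_p .$$
*Thus $F(L)$ is bounded on $H^p_L$ if $\|F\|_{s_p,\infty,p}<\infty$.*

2. *Under $\mathrm{GGE}(p_0)$, for $p_0<p<2$, $p\le r\le p'$ and $f\in L^2\cap L^p$,*
$$\|F(L)f\|_{L^{p,r}}\le C\big(\|F\|_{s_p,\infty,r}+|F(0)|\big)\|f\|_p .$$
*In particular, $r=p$ gives boundedness on $L^p$ and $L^{p'}$, and $r=p'$ gives weak type $(p,p)$.*

**Theorem 2.** *Let $1\le\rho<2$. Assume either (ST), or (P) with $q$ defined by $\frac1q=\frac2{q_0}(\frac1\rho-\frac12)$. If $p<\rho$ and $s_p>1/q$, then both parts of Theorem 1 hold with the integrability index $\infty$ replaced by $q$.*

Theorem 1 has the same hypotheses on $X$ and $L$ as (a) and (b). The spaces in (a) and (b) embed properly in $B^{s_p}_{\infty,p}$.

Theorem 2 gives the endpoint of (c) for every finite $q$ allowed there. To see this, replace $D$ by $\max\{D,2/q_0\}$ and note that the restriction on $q$ in (c) is exactly $p<\rho$. Theorem 2 also extends the strong-type theorem of [LRS] to all operators satisfying Gaussian bounds and (ST).

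For an integer $N>s>0$ and any $r>0$, the bound $\|G_j\|_\infty\lesssim\min(\|G\|_\infty,2^{-jN}\|G\|_{C^N})$ gives
$$\|G\|_{B^s_{\infty,r}}\lesssim\|G\|_\infty^{1-s/N}\|G\|_{C^N}^{s/N}.$$
So Theorem 1 bounds $(1+L)^{-\alpha s_p}e^{i\tau L^\alpha}$ by $C(1+|\tau|)^{s_p}$ for every $\alpha>0$. On $L^p$ with $\alpha=1$ this is the main theorem of [CDLY1].

**Theorem 3 (sharpness).**

1. *Let $L=-\Delta$ on $\mathbb R^D$, $1\le q\le\infty$ and $r>p$. Then $\|F\|_{s_p,q,r}$ controls neither the norm of $F(L)$ on $H^p_L$ ($0<p<2$) nor its norm on $L^p$ ($1<p<2$).*

2. *Let $L=-d^2/dx^2$ on $\mathbb R$, $1<p<2$ and $r>p'$. Then $\|F\|_{s_p,\infty,r}$ does not control the weak type $(p,p)$ norm of $F(L)$.*

3. *For each integer $D\ge1$ there is a smooth bounded $V\ge0$ on $\mathbb R^D$ such that $L=-\Delta+V$ has the following property. If $1<p<2$, $1<q<\infty$ and $a<s_p+1/q$, then there is $F$ with $\sup_t\|\omega F(t\,\cdot)\|_{H^a_q}<\infty$ such that $F(L)$ is unbounded on $L^p$.*

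Since $B^{s_p+1/q}_{q,p}\subset B^{s_p}_{\infty,p}$, Theorems 1 and 3 identify $s_p+1/q$ as the exact threshold for $L^q$-smoothness under Gaussian bounds alone. In particular, the order $(D+1)/2$ in the $H^a_2$ theorem for all $1<p<\infty$ cannot be lowered. The introduction of [KU] records this question as unsettled, with lower bound $D/2+1/6$.

The main new ingredient is Proposition 8, an inequality on the tree of dyadic cubes. It replaces the oscillatory-integral orthogonality estimates of [LRS, Ki] and uses only the doubling property.

## 2. Preliminaries

We use the standard Besov embeddings. We also use that $B^s_{q,r}$ is preserved by smooth cutoffs and, for functions with a fixed compact support, by smooth changes of variable [Tr, §§2.7, 2.8, 2.10]. In particular, different choices of $\omega$ give equivalent quasi-norms.

Let $M$ be the uncentred maximal operator, and put $M_\eta g=(M|g|^\eta)^{1/\eta}$. The Fefferman–Stein inequality [GLY] states that
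$$\Big\|\Big(\sum_k(M_\eta g_k)^2\Big)^{1/2}\Big\|_u\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_u\qquad(0<\eta<\min(u,2),\ u<\infty).\tag{FS}$$

### Cubes

Take a system of dyadic cubes [HK] and repeat generations as needed. This gives Borel partitions $\mathcal D_k$ of $X$, $k\in\mathbb Z$, such that $\mathcal D_k$ refines $\mathcal D_{k+1}$. Each $Q\in\mathcal D_k$ has diameter less than $2^k$ and contains a ball of radius $c2^k$.

A cube always carries its level $\operatorname{lev}Q=k$. We write $P\preceq Q$ if $P\subset Q$ and $\operatorname{lev}P\le\operatorname{lev}Q$. By doubling,
$$\mu(Q)\lesssim2^{(\operatorname{lev}Q-\operatorname{lev}P)D}\mu(P)\qquad(P\preceq Q),\tag{1}$$
and each cube has at most $N_0$ children.

For $P,P'\in\mathcal D_k$ put $\delta=\delta(P,P')=2^{-k}\operatorname{dist}(P,P')$. Doubling also gives $\mu(P')\lesssim(1+\delta)^D\mu(P)$ and $\sum_{P'}(1+\delta)^{-D-1}\lesssim1$. Define
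$$\langle g\rangle_{u,Q}=\Big(\frac1{\mu(Q)}\int_Q|g|^u\Big)^{1/u},\qquad[g]_k=\sum_{P\in\mathcal D_k}\langle g\rangle_{2,P}1_P,\qquad\mathcal A(g_k)=\Big(\sum_k[g_k]_k^2\Big)^{1/2}.$$

Fix $0<p<2$, and put $\eta=p/2$ and $A=D/\eta+2D+1$. Call an operator $T$ *$k$-local with constant $B$* if
$$\|1_PT1_{P'}\|_{2\to2}\le B(1+\delta(P,P'))^{-A}\qquad(P,P'\in\mathcal D_k).$$

**Lemma 4.**

1. *Suppose that $\|h_k\|_{L^2(P)}\le\sum_{P'\in\mathcal D_k}(1+\delta)^{-A}\|g_k\|_{L^2(P')}$ for all $k$ and all $P\in\mathcal D_k$. Then $\|\mathcal A(h_k)\|_p\lesssim\|\mathcal A(g_k)\|_p$. This applies in particular to $h_k=T_kg_k$ with $T_k$ uniformly $k$-local.*

2. *For $n\in\mathbb Z$ let $\mathcal A_n=(\sum_k[g_k]_{k+n}^2)^{1/2}$. Then $\|\mathcal A_n\|_p\lesssim\max(1,2^{nD/p})\|\mathcal A_0\|_p$.*

*Proof.* (1) For $x\in P$, doubling gives
$$\langle g_k\rangle_{2,P'}\lesssim(1+\delta)^{D/\eta}M_\eta([g_k]_k)(x).\tag{2}$$
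By the choice of $A$, it follows that $[h_k]_k\lesssim M_\eta([g_k]_k)$. Now apply (FS).

(2) This is the change-of-aperture argument of [CMS]. Let $\Omega=\{\mathcal A_0>\lambda\}$. Call a cube $P$ bad if $\mu(P\cap\Omega)>\mu(P)/2$, and good otherwise. Let $\Omega^*$ be the union of the bad cubes and, if $n>0$, of their $n$-th ancestors. The weak $(1,1)$ bound for $M$ gives $\mu(\Omega^*)\lesssim\max(1,2^{nD})\mu(\Omega)$.

A cube of $\mathcal D_{k+n}$ that is not contained in $\Omega^*$ meets only good cubes of $\mathcal D_k$. Hence
$$\int_{X\setminus\Omega^*}\mathcal A_n^2\le\sum_k\sum_{P\in\mathcal D_k\text{ good}}\|g_k\|_{L^2(P)}^2\le2\int_{X\setminus\Omega}\mathcal A_0^2 .$$
Therefore
$$\mu\{\mathcal A_n>\lambda\}\lesssim\max(1,2^{nD})\,\mu\{\mathcal A_0>\lambda\}+\lambda^{-2}\int_{\mathcal A_0\le\lambda}\mathcal A_0^2 .$$
Integrate against $\lambda^{p-1}d\lambda$ and use $p<2$. ∎

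### Propagation

Put $L_k=2^{km}L$ and $U_k=e^{-L_k}$. Following Hebisch [He], we write multipliers as functions of the bounded operator $U_k$.

**Lemma 5.** *There is $\kappa\ge1$ such that, for all Borel sets $E,E'$ and all $\tau\in\mathbb R$, $k\in\mathbb Z$,*
$$\|1_Ee^{i\tau U_k}1_{E'}\|_{2\to2}\le\exp\big(\kappa|\tau|-2^{-k}\operatorname{dist}(E,E')\big).$$

*Proof.* Let $w=2^{-k}\min(\operatorname{dist}(\cdot,E'),\operatorname{dist}(E,E'))$. This function is bounded and $2^{-k}$-Lipschitz. By (DG),
$$\|1_Pe^wU_ke^{-w}1_{P'}\|_{2\to2}\lesssim\exp(\delta-b\delta^{m/(m-1)})\qquad(P,P'\in\mathcal D_k).$$
Schur's test gives $\|e^wU_ke^{-w}\|_{2\to2}\le\kappa$. The exponential series then gives $\|e^we^{i\tau U_k}e^{-w}\|_{2\to2}\le e^{\kappa|\tau|}$. Finally, $w=0$ on $E'$ and $w=2^{-k}\operatorname{dist}(E,E')$ on $E$. ∎

By Fourier inversion,
$$\|1_PG(U_k)1_{P'}\|_{2\to2}\le\int|\widehat G(\tau)|\min\big(1,e^{\kappa|\tau|-\delta(P,P')}\big)\,d\tau\qquad(P,P'\in\mathcal D_k).\tag{3}$$
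Take $G(y)=H(-\log y)$ and split the integral at $|\tau|=\delta/(2\kappa)$. This proves:

**(L)** *If $H$ is supported in a fixed compact subset of $(0,\infty)$ and $N>A+1$ is an integer, then $H(L_k)$ is $k$-local with constant $C\|H\|_{C^N}$.*

For $Q\in\mathcal D_k$, let $Q^*$ be the union of the cubes of $\mathcal D_k$ at distance at most $4\kappa2^k$ from $Q$. The set $Q^*$ lies in a ball of measure $\lesssim\mu(Q)$. The sets $Q^*$ of any one level have bounded overlap, and $P\preceq Q$ implies $P^*\subset Q^*$.

### A discrete square function

Fix a real $\varphi\in C_c^\infty(0,1)$ with $\sum_k\varphi(2^{km}\lambda)^2=1$ for $\lambda>0$. Put
$$f_k=\varphi(L_k)f,\qquad\mathcal Gf=\mathcal A(f_k).$$

**Lemma 6.** *Let $f\in L^2$.*

1. *Under (DG), $\|Sf\|_p\approx\|\mathcal Gf\|_p$.*
2. *Under $\mathrm{GGE}(p_0)$, $\|\mathcal Gf\|_u\lesssim\|f\|_u$ for $p_0<u<p_0'$.*

*Proof.* (1) Let $g_k=(\int_1^2|\psi(t^mL_k)f|^2\,dt/t)^{1/2}$. By doubling and (2),
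$$\mathcal A(g_k)\lesssim Sf\lesssim\Big(\sum_k(M_\eta[g_k]_k)^2\Big)^{1/2}.$$
So $\|Sf\|_p\approx\|\mathcal A(g_k)\|_p$ by (FS).

For $1\le t\le2$, the operator $(\varphi/\psi(t^m\cdot))(L_k)$ is uniformly $k$-local by (L), and it maps $\psi(t^mL_k)f$ to $f_k$. Averaging in $t$ and applying Lemma 4(1) gives $\|\mathcal Gf\|_p\lesssim\|\mathcal A(g_k)\|_p$.

Conversely, $g_k\le\sum_{n\in\mathbb Z}g_{k,n}$, where
$$g_{k,n}=\Big(\int_1^2\big|\psi(t^m2^{-nm}L_{k+n})\varphi(L_{k+n})f_{k+n}\big|^2\,\frac{dt}t\Big)^{1/2}.$$
By (L), the operator applied to $f_{k+n}$ is $(k+n)$-local with a constant $\epsilon_n$. Here $\epsilon_n\lesssim2^{-nm}$ for $n\ge0$, and $\epsilon_n\lesssim_N2^{-N|n|}$ for $n<0$ and every $N$. The two parts of Lemma 4 give
$$\|\mathcal A((g_{k,n})_k)\|_p\lesssim\epsilon_n\max(1,2^{-nD/p})\|\mathcal Gf\|_p .$$
These coefficients decay geometrically in $|n|$, so we can sum in $n$.

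(2) Hölder's inequality, doubling and $\mathrm{GGE}(p_0)$ give $[U_kg]_k\lesssim M_{p_0}g$. Let $\varphi_1(\lambda)=e^\lambda\varphi(\lambda)$, so that $f_k=U_k\varphi_1(L_k)f$. By (FS),
$$\|\mathcal Gf\|_u\lesssim\Big\|\Big(\sum_k|\varphi_1(L_k)f|^2\Big)^{1/2}\Big\|_u .$$
The finite sums $\sum_k\pm\varphi_1(L_k)$ are uniformly bounded on $L^u$ by the known theorem (b) and duality. Khintchine's inequality finishes the proof. ∎

### A common form of the hypotheses

From now on, $(\rho,q)=(2,\infty)$ in the setting of Theorem 1, and $(\rho,q)$ is the given pair in the setting of Theorem 2. Put
$$\sigma=D\Big(\frac1\rho-\frac12\Big),\qquad\gamma=\frac1p-\frac1\rho>0,\qquad\beta=D\gamma=s_p-\sigma .$$
Let $Q\in\mathcal D_{k+j}$ with $j\ge0$. For $P\in\mathcal D_k$ we have $\|g\|_{L^2(P)}=\mu(P)^{1/2-1/\rho}\|[g]_k\|_{L^\rho(P)}$. So (1) gives
$$\|1_Qg\|_2\le\Big(\sum_{P\in\mathcal D_k,\,P\subset Q}\|g\|_{L^2(P)}^\rho\Big)^{1/\rho}\lesssim2^{j\sigma}\mu(Q)^{1/2}\langle[g]_k\rangle_{\rho,Q}.\tag{4}$$

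**Lemma 7.** *Fix a compact interval $I\subset(0,1)$. If $H$ is continuous on $I$ and zero elsewhere, then*
$$\|H(L_k)1_Qg\|_2\lesssim\|H\|_q\,2^{j\sigma}\mu(Q)^{1/2}\langle[g]_k\rangle_{\rho,Q}\qquad(Q\in\mathcal D_{k+j},\ j\ge0).$$

*Proof.* For $(\rho,q)=(2,\infty)$ this is the spectral theorem. In the other cases, note that the substitution $\lambda\mapsto\lambda^m$ changes Lebesgue norms of $H$ by bounded factors.

Under (ST), take $t=2^k$ and $R=2^{k+j}$, and use $\|g\|_{L^\rho(Q)}\le\|[g]_k\|_{L^\rho(Q)}$.

Under (P), the spectral measure of $L$ is absolutely continuous. The estimate
$$\|H(L_k)g\|_2\lesssim\|H\|_v\,\big\|(\|g\|_{L^2(P)})_{P\in\mathcal D_k}\big\|_{\ell^u}$$
holds for bounded $H$ supported in $I$ when $(u,v)=(1,q_0)$, by (P), and when $(u,v)=(2,\infty)$. Bilinear complex interpolation gives it for $(u,v)=(\rho,q)$. Now use (4). ∎

## 3. An inequality on the tree of cubes

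In Sections 3 and 4, $r=p$ if $p\le1$, and $p\le r\le p'$ if $p>1$.

**Proposition 8.** *Let $k_0\in\mathbb Z$, let $0\le h\in L^p$ be constant on each cube of $\mathcal D_{k_0}$, and let $a_v\ge0$ for $v\ge0$. For each $Q\in\mathcal D_{k_0+v}$, $v\ge0$, let $b_Q$ be supported in $Q^*$ with*
$$\|b_Q\|_2\le a_v2^{-v\beta}\mu(Q)^{1/2}\langle h\rangle_{\rho,Q}.$$
*Then*
$$\Big\|\sum_Q|b_Q|\Big\|_{L^{p,r}}\lesssim\|a\|_{\ell^r}\|h\|_p .$$

*Proof.* Write $v(Q)=\operatorname{lev}Q-k_0$. By monotone convergence it suffices to treat the family of cubes with $0\le v(Q)\le v_0$, with constants independent of $v_0$. All cubes below belong to this family.

**Step 1: masses.** Let $\theta(Q)$ be the largest integer power of $2$ not exceeding $\min_{P\preceq Q}2^{-v(P)D}\mu(P)$. By (1),
$$\theta(Q)\approx2^{-v(Q)D}\mu(Q),\qquad\theta(Q)\le\theta(P)\ \text{ if }P\preceq Q.$$
Put $\nu(Q)=\theta(Q)^\gamma\|h\|_{L^\rho(Q)}$. Then
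$$\|b_Q\|_2\lesssim a_{v(Q)}\nu(Q)\mu(Q)^{\frac12-\frac1p},\qquad\sum_{v(Q)=0}\nu(Q)^p\approx\|h\|_p^p.\tag{5}$$

**Step 2: heavy and light cubes.** We use a weighted variant of the heavy-path decomposition of a tree [SlT]. For each $Q$ with $v(Q)\ge1$, choose a child $Q_1$ with the largest value of $\nu$. Call $Q_1$ *heavy* if $\theta(Q_1)=\theta(Q)$. All other cubes, including those with $v=v_0$, are *light*. We claim that, for some $c>0$,
$$\sum_{P\text{ child of }Q}\nu(P)^p-\nu(Q)^p\ \ge\ c\sum_{P\text{ light child of }Q}\nu(P)^p.\tag{6}$$

Let $x=\nu(Q_1)^p$, and let $z\le N_0x$ be the sum of $\nu^p$ over the other children. Put $\alpha=\rho/p>1$ and $\vartheta=(\theta(Q)/\theta(Q_1))^{\gamma p}$. Additivity of $\int h^\rho$ and monotonicity of $\theta$ give
$$\nu(Q)^p\le\big((\vartheta x)^\alpha+z^\alpha\big)^{1/\alpha}.$$

If $Q_1$ is light, then $\vartheta\le2^{-\gamma p}$. The left side of (6) is then at least $(1-2^{-\gamma p})x\gtrsim x+z$.

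If $Q_1$ is heavy, convexity in the smaller of the two variables gives
$$(x^\alpha+z^\alpha)^{1/\alpha}\le x+z-(2-2^{1/\alpha})\min(x,z),$$
and $\min(x,z)\ge z/N_0$. This proves (6).

Summing (6) over $Q$ and telescoping, we obtain
$$\sup_v\sum_{v(Q)=v}\nu(Q)^p\lesssim\|h\|_p^p,\qquad\sum_{R\text{ light}}\nu(R)^p\lesssim\|h\|_p^p.\tag{7}$$

If $p\le1$, Hölder's inequality and (5) give $\|b_Q\|_p\lesssim a_{v(Q)}\nu(Q)$. The first bound in (7) then finishes the proof. Assume from now on that $p>1$.

Each light cube $R$ starts a chain $\mathcal C(R)$, obtained by passing to the heavy child for as long as there is one. These chains partition the family of cubes. Since $\theta$ is constant on a chain,
$$\nu(Q)\le\nu(R),\qquad\mu(Q)\approx2^{v(Q)D}\theta(R)\qquad(Q\in\mathcal C(R)).\tag{8}$$

**Step 3: duality.** Let $\|g\|_{L^{p',r'}}=1$ and $\Gamma=M_2g$. Since $p'>2$ and $r'\le p'$,
$$\|\Gamma\|_{p'}\lesssim\|\Gamma\|_{L^{p',r'}}\lesssim1 .$$
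Define $n(Q)\in\mathbb Z$ by $2^{n(Q)}<\inf_Q\Gamma\le2^{n(Q)+1}$, and put $y(Q)=2^{n(Q)}\mu(Q)^{1/p'}$. We have $\|g\|_{L^2(Q^*)}\lesssim\mu(Q)^{1/2}\inf_Q\Gamma$. So (5) and (8) give
$$\int\sum_Q|b_Qg|\lesssim\sum_{R\text{ light}}\nu(R)I_R,\qquad I_R=\sum_{Q\in\mathcal C(R)}a_{v(Q)}y(Q).$$
By (7) and Hölder's inequality, it remains to show that $\|(I_R)\|_{\ell^{p'}}\lesssim\|a\|_{\ell^r}$.

**Step 4: cutting the chains.** The integer $n(Q)$ does not decrease when we pass to a child. Call $Q$ a *jump cube* if $v(Q)<v_0$ and $n(Q)$ exceeds the value of $n$ at its parent. The jump cubes with a given value $n$ are pairwise disjoint and lie in $\{\Gamma>2^n\}$. In particular, each chain contains at most one of them.

Put $y_{R,n}=y(Q)$ if $\mathcal C(R)$ contains a jump cube $Q$ with $n(Q)=n$, and $y_{R,n}=0$ otherwise. Then
$$\sum_Ry_{R,n}^{p'}\le2^{np'}\mu\{\Gamma>2^n\}.\tag{9}$$

Cut $\mathcal C(R)$ into segments, starting a new segment at each jump cube. On a segment, $n$ is constant. By (8), a segment with top cube $Q$ contributes at most $C\tilde a_{v(Q)}y(Q)$ to $I_R$, where
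$$\tilde a_v=\sum_{t=0}^v2^{-tD/p'}a_{v-t},\qquad\|\tilde a\|_{\ell^r}\lesssim\|a\|_{\ell^r}.$$
The cubes in a chain have distinct levels, so Hölder's inequality gives
$$I_R\lesssim\tilde a_{v(R)}y(R)+\|a\|_{\ell^r}\Big(\sum_ny_{R,n}^{r'}\Big)^{1/r'}.$$

For the first term, cubes of one level are disjoint and $r\le p'$. Hence
$$\sum_R\big(\tilde a_{v(R)}y(R)\big)^{p'}\le\sum_v\tilde a_v^{p'}\|\Gamma\|_{p'}^{p'}\lesssim\|a\|_{\ell^r}^{p'}.$$

For the second term, Minkowski's inequality applies because $r'\le p'$. With (9) it gives
$$\Big(\sum_R\Big(\sum_ny_{R,n}^{r'}\Big)^{p'/r'}\Big)^{1/p'}\le\Big(\sum_n\big(2^n\mu\{\Gamma>2^n\}^{1/p'}\big)^{r'}\Big)^{1/r'}\approx\|\Gamma\|_{L^{p',r'}}\lesssim1 .$$
This completes the proof. ∎

## 4. Proof of Theorems 1 and 2

We prove that, for $f\in L^2$,
$$\|\mathcal G(F(L)f)\|_{L^{p,r}}\lesssim\|F\|_{s_p,q,r}\|\mathcal Gf\|_p.\tag{10}$$
We may assume that $\|F\|_{s_p,q,r}=1$ and $\mathcal Gf\in L^p$.

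### Step 1: decomposing the multiplier

Choose $\chi\in C_c^\infty(0,1)$ equal to $1$ on $\operatorname{supp}\varphi$. Define $G_k$ by $G_k(e^{-\lambda})=\chi(\lambda)F(2^{-km}\lambda)$, extended by zero. Then
$$\varphi(L_k)F(L)f=G_k(U_k)f_k .$$
The functions $G_k$ are supported in a fixed compact set $J\subset(1/e,1)$, and they are bounded in $B^{s_p}_{q,r}$, hence in $L^1$.

Let $G_k=\sum_{j\ge0}G_{k,j}$ be the Littlewood–Paley decomposition. It converges uniformly because $s_p>1/q$. Each $\widehat G_{k,j}$ is supported in $[-2^{j+1},2^{j+1}]$, and $\|\widehat G_{k,j}\|_1\lesssim2^j$. Put
$$T_{k,j}=G_{k,j}(U_k),\qquad a_{k,j}=2^{js_p}\|G_{k,j}\|_q+2^{-j}.$$
Then $\sup_k\|(a_{k,j})_j\|_{\ell^r}\lesssim1$.

Fix a compact interval $J'\subset(1/e,1)$ whose interior contains $J$. The Littlewood–Paley kernels decay rapidly, so $|G_{k,j}|\lesssim2^{-j(s_p+1)}$ outside $J'$. Apply Lemma 7 to the part of $G_{k,j}$ on $J'$. Apply the spectral theorem and (4) to the rest. This gives
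$$\|T_{k,j}1_Qg\|_2\lesssim a_{k,j}2^{-j\beta}\mu(Q)^{1/2}\langle[g]_k\rangle_{\rho,Q}\qquad(Q\in\mathcal D_{k+j}).\tag{11}$$

Define the truncations
$$T^0_{k,j}=\sum_{Q\in\mathcal D_{k+j}}1_{Q^*}T_{k,j}1_Q .$$
Since $\rho\le2$ and the sets $Q^*$ have bounded overlap, (11) implies
$$\|T^0_{k,j}\|_{2\to2}\lesssim2^{-j\beta}.\tag{12}$$

Let $P,P'\in\mathcal D_k$. The block $1_P(T_{k,j}-T^0_{k,j})1_{P'}$ is either zero or $1_PT_{k,j}1_{P'}$, and it is zero unless $\delta(P,P')>4\kappa2^j$. In that case (3) bounds its norm by $C2^je^{-\delta/2}$. Summing in $j$ gives the bound $C\delta e^{-\delta/2}$.

Thus $G_k(U_k)-\sum_jT^0_{k,j}$ is uniformly $k$-local. Its contribution to (10) is controlled by Lemma 4(1), since $L^p\subset L^{p,r}$. It remains to prove
$$\Big\|\mathcal A\Big(\sum_jT^0_{k,j}f_k\Big)\Big\|_{L^{p,r}}\lesssim\|\mathcal A(f_k)\|_p.\tag{13}$$
We prove this for arbitrary sequences $f_k\in L^2$. By monotone convergence we may assume that only finitely many $f_k$ are nonzero.

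### Step 2: decomposing the function

We use the stopping-time construction behind the atomic decomposition of tent spaces [CMS]. The subsequent splitting into short and long ranges follows the scheme of [HNS, LRS].

Write $\mathbf A=\mathcal A(f_k)\in L^p$ and $\Omega_n=\{\mathbf A>2^n\}$. For each $P\in\mathcal D_k$ with $\|f_k\|_{L^2(P)}\ne0$, let $\iota(P)$ be the largest $n$ such that $\mu(P\cap\Omega_n)>\mu(P)/2$.

Let $\mathcal W_n$ be the set of $\preceq$-maximal cubes among those with $\iota(P)=n$. These cubes are pairwise disjoint. For $W\in\mathcal W_n$ put
$$f_{k,W}=\sum_{P\in\mathcal D_k,\ P\preceq W,\ \iota(P)=n}1_Pf_k .$$
For each $k$ we have $f_k=\sum_Wf_{k,W}$, with disjoint supports. Also $f_{k,W}=0$ unless $k\le\operatorname{lev}W$.

If $\iota(P)=n$, then at least half of $P$ lies outside $\Omega_{n+1}$. Therefore
$$\sum_k\|f_{k,W}\|_2^2\le2\int_{W\setminus\Omega_{n+1}}\mathbf A^2\lesssim2^{2n}\mu(W)\quad(W\in\mathcal W_n),\qquad\sum_{W\in\mathcal W_n}\mu(W)\le2\mu(\Omega_n).\tag{14}$$
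Recall also that $\sum_n2^{np}\mu(\Omega_n)\approx\|\mathbf A\|_p^p$.

We split the terms $T^0_{k,j}f_{k,W}$ according to whether $k+j\le\operatorname{lev}W$ or $k+j>\operatorname{lev}W$.

### Step 3: the terms with $k+j\le\operatorname{lev}W$

Put
$$\Phi_n=\mathcal A\Big(\sum_jT^0_{k,j}\sum_{W\in\mathcal W_n,\ \operatorname{lev}W\ge k+j}f_{k,W}\Big).$$
This function is supported in $\bigcup_{W\in\mathcal W_n}W^*$, a set of measure $\lesssim\mu(\Omega_n)$. By (12) and (14), $\|\Phi_n\|_2^2\lesssim2^{2n}\mu(\Omega_n)$.

Fix $0<\epsilon<2-p$. For $l\in\mathbb Z$, the inequalities of Chebyshev and Cauchy–Schwarz give
$$\mu\Big\{\sum_n\Phi_n>2^l\Big\}\lesssim\sum_{n>l}\mu(\Omega_n)+2^{-2l}\sum_{n\le l}2^{\epsilon(l-n)}2^{2n}\mu(\Omega_n).$$
Multiply by $2^{lp}$ and sum in $l$. This gives $\|\sum_n\Phi_n\|_p\lesssim\|\mathbf A\|_p$.

### Step 4: the terms with $k+j>\operatorname{lev}W$

For integers $u\ge0$ put
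$$g_{k,u}=\sum_{\operatorname{lev}W=k+u}f_{k,W},\qquad h_{k,u}=[g_{k,u}]_{k+u},\qquad\Psi_{k,u}=\Big[\sum_{v\ge1}T^0_{k,u+v}g_{k,u}\Big]_k .$$
The remaining terms contribute at most $\sum_u(\sum_k\Psi_{k,u}^2)^{1/2}$ to the square function in (13).

For fixed $u$, each $W$ occurs for just one $k$. So (14) gives
$$\sum_k\|h_{k,u}\|_p^p\lesssim\sum_n\sum_{W\in\mathcal W_n}2^{np}\mu(W)\lesssim\|\mathbf A\|_p^p.\tag{15}$$

Fix $k$ and $u$. For $Q\in\mathcal D_{k+u+v}$ with $v\ge1$, let $b_Q=[1_{Q^*}T_{k,u+v}1_Qg_{k,u}]_k$. Then $b_Q$ is supported in $Q^*$, and $\Psi_{k,u}\le\sum_Qb_Q$.

Hölder's inequality on each cube of $\mathcal D_{k+u}$ gives $\langle[g_{k,u}]_k\rangle_{\rho,Q}\le\langle h_{k,u}\rangle_{\rho,Q}$. So by (11),
$$\|b_Q\|_2\lesssim2^{-u\beta}a_{k,u+v}2^{-v\beta}\mu(Q)^{1/2}\langle h_{k,u}\rangle_{\rho,Q}.$$
Proposition 8, with $k_0=k+u$, now yields
$$\|\Psi_{k,u}\|_{L^{p,r}}\lesssim2^{-u\beta}\|h_{k,u}\|_p.\tag{16}$$

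To sum in $k$, we use that for any functions $\Psi_k\ge0$,
$$\Big\|\Big(\sum_k\Psi_k^2\Big)^{1/2}\Big\|_{L^{p,r}}^p\lesssim\sum_k\|\Psi_k\|_{L^{p,r}}^p.\tag{17}$$
For $r=p$ this follows from $\ell^p\subset\ell^2$. Otherwise $1<p<2$ and $r>p$. The map $(\Psi_k)\mapsto(\sum_k|\Psi_k|^2)^{1/2}$ is bounded from $L^t(X\times\mathbb Z)$ to $L^t(X)$ for $t=1,2$. By Marcinkiewicz interpolation, the left side of (17) is at most a constant times
$$\|\Psi\|_{L^{p,r}(X\times\mathbb Z)}^p\approx\Big\|\sum_k\lambda^p\mu\{\Psi_k>\lambda\}\Big\|_{L^{r/p}(d\lambda/\lambda)} .$$
The triangle inequality in $L^{r/p}$ gives (17).

By (15), (16) and (17),
$$\Big\|\Big(\sum_k\Psi_{k,u}^2\Big)^{1/2}\Big\|_{L^{p,r}}\lesssim2^{-u\beta}\|\mathbf A\|_p .$$
Since $\beta>0$, we can sum in $u$. This proves (13), and hence (10).

### Step 5: conclusion

The Hardy space assertions follow from (10) with $r=p$ and Lemma 6(1).

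Now assume $\mathrm{GGE}(p_0)$ and $p_0<p<2$. Subtracting a constant from $F$, we may assume that $F(0)=0$. For $g\in L^2\cap L^{p',r'}$, the Cauchy–Schwarz inequality on each cube and then in $k$ gives
$$|\langle F(L)f,g\rangle|=\Big|\sum_k\langle\varphi(L_k)F(L)f,\varphi(L_k)g\rangle\Big|\le\int\mathcal G(F(L)f)\,\mathcal Gg\,d\mu .$$
By Lemma 6(2) and Marcinkiewicz interpolation, $\mathcal G$ is bounded on $L^p$ and on $L^{p',r'}$. So (10) and Lorentz space duality give the $L^p\to L^{p,r}$ bound. For $r=p$, the bound on $L^{p'}$ follows by applying this to $\overline F$. ∎

## 5. Proof of Theorem 3

We first record an elementary bound. Let $E_j$ be trigonometric polynomials of degree at most $2^j$ with $\|E_j\|_\infty\lesssim1$. Let $\chi\in C_c^\infty(0,\infty)$ and $s>0$. Then, for finite sums,
$$\Big\|\chi\sum_jc_j2^{-js}E_j\Big\|_{s,q,r}\lesssim\|c\|_{\ell^r}.\tag{18}$$
Indeed, the $l$-th Littlewood–Paley piece of the sum is bounded by $C\sum_{j\ge l-1}|c_j|2^{-js}$. This bounds its $B^s_{\infty,r}$ quasi-norm, and (18) follows after localization. The same bound holds after the substitution $\lambda\mapsto\sqrt\lambda$.

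### Part 1

This is the standard Schrödinger example. Let $0\ne\widehat f\in C_c^\infty(\{1<|\xi|<2\})$, let $\chi=1$ on $[1,4]$, and put $u_\tau=e^{i\tau L}f$.

For $\tau\ge1$ we have $\|u_\tau\|_\infty\lesssim\tau^{-D/2}$. Outside $Y_\tau=\{\tau\le|x|\le5\tau\}$, integration by parts gives $|u_\tau(x)|\lesssim_K(\tau+|x|)^{-K}$ for every $K$. Since $\|u_\tau\|_2=\|f\|_2$, for large $\tau$ we get
$$\int_{Y_\tau}|u_\tau|^p\ge\|u_\tau\|_\infty^{p-2}\int_{Y_\tau}|u_\tau|^2\gtrsim\tau^{ps_p}.$$

Let $\tau_l=8^l$, fix a large $l_0$, and put
$$F(\lambda)=\chi(\lambda)\sum_{l=l_0+1}^{l_0+N}\tau_l^{-s_p}e^{i\tau_l\lambda}.$$
The annuli $Y_{\tau_l}$ are disjoint. On $Y_{\tau_l}$, the terms of $F(L)f$ with index other than $l$ sum to $O(\tau_l^{-K})$. Hence $\|F(L)f\|_p\gtrsim N^{1/p}$, while $\|F\|_{s_p,q,r}\lesssim N^{1/r}$ by (18). This proves the assertion for $L^p$.

For $H^p_L$, only a fixed finite set of indices $k$ contributes to $\mathcal Gf$ and to $\mathcal Gg$, where $g=F(L)f$. Thus $\|\mathcal Gf\|_p<\infty$. By Hölder's inequality on cubes, (L) and Lemma 4(1),
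$$\|g\|_p\lesssim\sum_k\big\|[\varphi(L_k)^2g]_k\big\|_p\lesssim\|\mathcal Gg\|_p .$$
Lemma 6(1) finishes the proof.

### Part 2

Consider the Rudin–Shapiro polynomials
$$P_0=Q_0=1,\qquad P_{j+1}=P_j+z^{2^j}Q_j,\qquad Q_{j+1}=P_j-z^{2^j}Q_j .$$
On the unit circle $|P_j|^2+|Q_j|^2=2^{j+1}$. Also $P_j(z)=\sum_{0\le n<2^j}e_nz^n$ for a single sequence of signs $e_n$.

For $j<N$, the coefficient list of $P_N$ is a concatenation of the lists of $\pm P_{j+1}$ and $\pm Q_{j+1}$. Each of these begins with the list of $\pm P_j$. Hence
$$\Big|\sum_{0\le n<2^j}e_ne_{n+l}\Big|=2^j\qquad\big(l\in2^{j+1}\mathbb Z\cap[0,2^N)\big).\tag{19}$$

Choose $\phi$ with $\widehat\phi\in C_c^\infty(0,\infty)$ and $\sum_n\widehat\phi(\xi+2\pi n)=1$. Then $\phi(0)=1$, and $\phi$ vanishes at all other integers. Let $\chi=1$ on $\operatorname{supp}\widehat\phi$, and put
$$g(x)=\sum_{0\le n<2^N}e_n\phi(x-n),\qquad F(\xi^2)=\chi(\xi)\sum_{0\le j<N}\pm2^{-j/p}P_j(e^{i\xi})\quad(\xi\ge0).$$
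Since $\|g\|_\infty\lesssim1$ and $\|g\|_1\lesssim2^N$, we have $\|g\|_{L^{p',1}}\lesssim2^{N/p'}$. Since $s_p=1/p-1/2$, (18) gives $\|F\|_{s_p,\infty,r}\lesssim N^{1/r}$ for every choice of signs.

Now $F(L)g=\sum_{j<N}\pm g_j$, where
$$g_j(x)=2^{-j/p}\sum_{0\le n<2^j}e_ng(x+n).$$
By (19), $|g_j|=2^{j/p'}$ at $2^{N-j-1}$ integers. The Fourier transforms $\widehat g_j$ are supported in a fixed compact set. So the Plancherel–Pólya inequality gives
$$\|g_j\|_{p'}^{p'}\gtrsim\sum_{l\in\mathbb Z}|g_j(l)|^{p'}\ge2^{N-1}.$$
Since $p'\ge2$, the average of $|\sum_j\pm g_j|^{p'}$ over all signs is at least $\sum_j|g_j|^{p'}$. So some choice of signs gives $\|F(L)g\|_{p'}\gtrsim N^{1/p'}2^{N/p'}$.

The weak-type estimate, applied to $\overline F$ and dualized, would give $\|F(L)g\|_{p'}\lesssim N^{1/r}2^{N/p'}$. This forces $r\le p'$.

### Part 3

We construct a state that is trapped near the origin and leaks out at rate $\epsilon$. We prescribe the state first and then read off the potential.

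**One trap.** Let $0<\epsilon\le1/4$ and write $t=|x|$. Fix a smooth function $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Put
$$w(t)=e^{-t}+\epsilon e^{-\epsilon t},\qquad J(t)=\epsilon(e^{-t}+e^{-\epsilon t}).$$
Then $J'=-\epsilon w$, $0<J\le w$, and $|w'|,|w''|\le w$. Define the smooth radial function $u=e^\Phi$, where $\Phi=\alpha+i\vartheta$ and
$$\alpha=\tfrac12\zeta\log(t^{1-D}w),\qquad\vartheta'=\zeta J/w,\qquad\vartheta(0)=0 .$$
We have $\Delta u=Zu$, with
$$Z=\Phi''+\frac{D-1}t\Phi'+(\Phi')^2 .$$
The functions $\Phi'$ and $\Phi''$ vanish for $t\le1$ and are bounded uniformly in $\epsilon$. So $|Z|\le K$ for some $K\ge1$ independent of $\epsilon$.

The imaginary part is
$$\operatorname{Im}Z=\vartheta''+\Big(\frac{D-1}t+2\alpha'\Big)\vartheta'.$$
For $t\ge2$ it equals $(J/w)'+(w'/w)(J/w)=J'/w=-\epsilon$. For $t\le2$ it is $O(\epsilon)$, because $\vartheta'$ and $\vartheta''$ are $O(\epsilon)$ there.

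Put $V_\epsilon=K+\operatorname{Re}Z$, so that $0\le V_\epsilon\le2K$. Then
$$(-\Delta+V_\epsilon-K-i\epsilon)u=-i(\operatorname{Im}Z+\epsilon)u .$$
The right side is supported in $\{t\le2\}$ and is $O(\epsilon)$. On the other hand, $|u|^2=t^{1-D}w\gtrsim\epsilon^D$ for $1/\epsilon\le t\le2/\epsilon$.

Let $u_\epsilon=(1-\zeta(\epsilon^2t))u$. This function is supported in $\{t\le2\epsilon^{-2}\}$. Since $|u|+|\nabla u|\lesssim e^{-\epsilon t/2}$, the cutoff produces an error that is exponentially small in $1/\epsilon$. Thus, for $1<p<2$,
$$\|u_\epsilon\|_p\gtrsim\epsilon^{-s_p},\qquad\|(-\Delta+V_\epsilon-K-i\epsilon)u_\epsilon\|_p\lesssim\epsilon.\tag{20}$$

**One operator.** Let $\epsilon_n=2^{-n}$ for $n\ge2$. Choose points $x_n$ such that the balls $B(x_n,5\epsilon_n^{-2})$ are disjoint, and set
$$V(x)=\sum_n\big(1-\zeta(\epsilon_n^2|x-x_n|/2)\big)V_{\epsilon_n}(x-x_n).$$
Then $V$ is smooth and $0\le V\le2K$. The heat kernel of $L=-\Delta+V$ is dominated by the Euclidean one, so $\mathrm{GGE}(1)$ holds with $m=2$.

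Let $F_n(\lambda)=(\lambda-K-i\epsilon_n)^{-1}$. On the support of $u_{\epsilon_n}(\cdot-x_n)$ we have $V=V_{\epsilon_n}(\cdot-x_n)$. So (20) gives
$$\|F_n(L)\|_{p\to p}\gtrsim\epsilon_n^{-1-s_p}.$$
For $1<q<\infty$ and $a\ge0$,
$$|F_n(0)|+\sup_{t>0}\|\omega F_n(t\,\cdot)\|_{H^a_q}\lesssim\epsilon_n^{-1-a+1/q}.\tag{21}$$
This follows by direct differentiation for integer $a$, and by interpolation for other $a$.

Now let $a<s_p+1/q$. Increasing $a$ if necessary, we may assume $a>1/q$. The norm on the left of (21) then defines a Banach space of multipliers, and it dominates the supremum norm. Suppose every multiplier in this space gave a bounded operator on $L^p$. The closed graph theorem would then give
$$\epsilon_n^{-1-s_p}\lesssim\epsilon_n^{-1-a+1/q},$$
which fails as $n\to\infty$. ∎

## References

[BS] A. Baernstein II, E. Sawyer, *Embedding and multiplier theorems for $H^p(\mathbb R^n)$*, Mem. Amer. Math. Soc. 318 (1985).

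[Bl] S. Blunck, *A Hörmander-type spectral multiplier theorem for operators without heat kernel*, Ann. Sc. Norm. Super. Pisa (5) 2 (2003).

[BD] T. A. Bui, X. T. Duong, *Spectral multipliers of self-adjoint operators on Besov and Triebel–Lizorkin spaces associated to operators*, arXiv:1811.07712.

[Ch] P. Chen, *Sharp spectral multipliers for Hardy spaces associated to non-negative self-adjoint operators satisfying Davies–Gaffney estimates*, Colloq. Math. 133 (2013).

[CDLY1] P. Chen, X. T. Duong, J. Li, L. Yan, *Sharp endpoint $L^p$ estimates for Schrödinger groups*, arXiv:1811.03326.

[CDLY2] P. Chen, X. T. Duong, J. Li, L. Yan, *Sharp endpoint estimates for Schrödinger groups on Hardy spaces*, arXiv:1902.08875.

[COSY] P. Chen, E. M. Ouhabaz, A. Sikora, L. Yan, *Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner–Riesz means*, arXiv:1202.4052.

[CMS] R. Coifman, Y. Meyer, E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).

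[DOS] X. T. Duong, E. M. Ouhabaz, A. Sikora, *Plancherel-type estimates and sharp spectral multipliers*, J. Funct. Anal. 196 (2002).

[DY] X. T. Duong, L. Yan, *Spectral multipliers for Hardy spaces associated to non-negative self-adjoint operators satisfying Davies–Gaffney estimates*, J. Math. Soc. Japan 63 (2011).

[GLY] L. Grafakos, L. Liu, D. Yang, *Vector-valued singular integrals and maximal functions on spaces of homogeneous type*, Math. Scand. 104 (2009).

[He] W. Hebisch, *A multiplier theorem for Schrödinger operators*, Colloq. Math. 60/61 (1990).

[HNS] Y. Heo, F. Nazarov, A. Seeger, *Radial Fourier multipliers in high dimensions*, Acta Math. 206 (2011).

[HK] T. Hytönen, A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012).

[Ki] J. Kim, *Endpoint bounds for a class of spectral multipliers on compact manifolds*, arXiv:1602.05978.

[KU] P. C. Kunstmann, M. Uhl, *Spectral multiplier theorems of Hörmander type on Hardy and Lebesgue spaces*, J. Operator Theory 73 (2015), 27–69. Numbering refers to arXiv:1209.0358.

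[LRS] S. Lee, K. Rogers, A. Seeger, *Square functions and maximal operators associated with radial Fourier multipliers*, in *Advances in Analysis: The Legacy of Elias M. Stein*, Princeton University Press, 2014.

[Se] A. Seeger, *A limit case of the Hörmander multiplier theorem*, Monatsh. Math. 105 (1988).

[SYY] A. Sikora, L. Yan, X. Yao, *Sharp spectral multipliers for operators satisfying generalized Gaussian estimates*, arXiv:1211.1295.

[SlT] D. Sleator, R. Tarjan, *A data structure for dynamic trees*, J. Comput. System Sci. 26 (1983).

[Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
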